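# An elementary proof of the re-rooting invariance of Lévy trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duquesne and Le Gall proved that the height process of a Lévy tree, conditioned on its duration, is invariant in law under re-rooting at any fixed time. Their proof rests on an explicit spinal decomposition and on the time-reversal theorem for the height process. We give a proof that uses neither. The strong Markov property exhibits finite Galton–Watson trees inside the height process. These trees have an evident rotational symmetry, and their distances converge path by path. The same argument also proves the time-reversal theorem.

## 1. Introduction

### The theorem

The setting is that of [6]. Let $X$ be a Lévy process without negative jumps, started from $0$ under $\mathbf P$, that does not drift to $+\infty$. Write $\mathbf E[e^{-uX_t}]=e^{t\psi(u)}$ and assume $\int_1^\infty du/\psi(u)<\infty$. Put $I_t=\inf_{[0,t]}X$. Then $L=-I$ is a local time at $0$ for $X-I$. Let $N$ be the associated excursion measure and $\sigma$ the duration of the excursion.

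The *height process* $H$ [4, 10] is the continuous modification, under $\mathbf P$ and under $N$, of the limit in measure
$$H_t=\lim_{\delta\to0}\frac1\delta\int_0^t \mathbf 1\{0<X_s-\inf\nolimits_{[s,t]}X<\delta\}\,ds .$$
Set
$$m(s,t)=\min_{[s\wedge t,\,s\vee t]}H,\qquad d(s,t)=H_s+H_t-2m(s,t).$$
Under $N$ we have $d(0,t)=H_t=d(\sigma,t)$, so $d$ is a continuous pseudo-metric on the circle $\mathbb R/\sigma\mathbb Z$. The *Lévy tree* $\mathcal T$ is the quotient metric space, rooted at the class of $0$. The height process re-rooted at $s$ is $H^{[s]}_t=d(s,s+t)$ for $0\le t\le\sigma$, with addition modulo $\sigma$, and $H^{[s]}_t=0$ for $t>\sigma$.

Disintegrate $N=\int\kappa(da)\,N^{(a)}$, where $\kappa$ is the distribution of $\sigma$ under $N$ and $N^{(a)}$ is a probability measure carried by $\{\sigma=a\}$. In the stable case $\psi(u)=cu^\gamma$, $1<\gamma\le2$, we take the usual version, in which $H$ under $N^{(a)}$ has the law of $(a^{1-1/\gamma}H_{t/a})_{t\ge0}$ under $N^{(1)}$.

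**Theorem.** *The following holds for $\kappa$-almost every $a>0$, and for every $a>0$ in the stable case. Under $N^{(a)}$, for every $s\in[0,a)$ and either choice of sign,*
$$\big(d(s\pm x,\,s\pm y)\big)_{x,y\in\mathbb R/a\mathbb Z}\ \overset{\rm law}{=}\ \big(d(x,y)\big)_{x,y\in\mathbb R/a\mathbb Z}.\tag{1}$$
*In particular:*

*(i) $H^{[s]}$ has the same law as $H$.*

*(ii) The tree $\mathcal T$ re-rooted at the class of $s$ has the same law as $\mathcal T$.*

*(iii) $(H_{a-t})_{0\le t\le a}$ has the same law as $(H_t)_{0\le t\le a}$.*

Assertions (i) and (iii) follow from (1) by taking $x=0$. For (ii), take the plus sign and pass on both sides to the quotient space rooted at $0$. This operation is continuous from the uniform norm to the pointed Gromov–Hausdorff distance. So only (1) needs proof.

### Previous results

For the Brownian tree, invariance under uniform re-rooting is due to Aldous [1]. Invariance at a fixed time is due to Marckert and Mokkadem [12], with another proof by Le Gall and Weill [11]. Duquesne and Le Gall [5, Proposition 4.8] treated uniform re-rooting of Lévy trees. Haas, Pitman and Winkel [7, Theorem 11] gave a combinatorial proof for uniform re-rooting of stable trees.

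The full statement (i)–(ii) is Theorem 2.2 of Duquesne and Le Gall [6]. Theirs is the only proof I know of in this generality. It combines a path-transformation lemma with two substantial earlier results:

- The decomposition of $H$ on both sides of a typical time, in terms of an explicit two-dimensional subordinator [5, Lemma 3.4].
- The time-reversal invariance of $H$ under $N$ [4, Corollary 3.1.6], which comes from a duality theorem for a pair of measure-valued processes.

### What is new

The contribution is the proof. It removes both of these inputs and puts no other structure theorem in their place. Beyond the existence and continuity of $H$, which the statement presupposes, it uses only the excursion decomposition, the strong Markov property and the regularity of $0$ for $X$. It needs no explicit distribution, and $\psi$ enters no calculation. Time reversal, an input in [6], becomes the by-product (iii).

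It is remarked in [6] that a proof by discrete approximation seems much harder for Lévy trees than for the Brownian tree. We avoid the difficulty by building the discrete trees from $H$ itself. The two-sided inequality (6) below then takes the place of an invariance principle.

Several of the ideas have precedents.

- The symmetry in Lemma 2 is the rotation invariance of Boltzmann dissections [9]. It was used for stable looptrees in [3, Remark 4.6].
- Galton–Watson trees are embedded in excursions or real trees in [13, 14].
- Poisson sampling is used in [8] and [4, Section 3.2]. Theorem 3.2.1 of [4] computes the law of the sampled tree by means of duality and time reversal. We do not use that theorem.
- Lemma 3 is an approximate form of the branching property [4, Proposition 1.3.1], and uses alternating stopping times in a similar way. We prove it directly.

## 2. Preliminaries

We use three standard facts.

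**(A) Excursions** [4, Chapter 1]. Almost surely, $H$ and $X-I$ have the same zeros. The excursions of $H$ away from $0$, indexed by the local time $L$, form a Poisson point process whose characteristic measure is the distribution of $H$ under $N$. As for any Itô measure, $0<N(1-e^{-\lambda\sigma})<\infty$ for $\lambda>0$.

**(B) Strong Markov property** [4, Lemma 1.2.2, Proposition 1.2.3 and its proof]. Let $T$ be a finite stopping time of $X$. Let $H',L'$ be the analogues of $H,L$ for the process $X_{T+\cdot}-X_T$, which is a copy of $X$ independent of the past $\mathcal F_T$. There is an $\mathcal F_T$-measurable continuous nonincreasing function $\varphi$ on $\mathbb R_+$, with $\varphi(0)=H_T$ and $\varphi(x)=0$ for large $x$, such that almost surely
$$H_{T+t}=\varphi(L'_t)+H'_t\qquad\text{for all }t\ge0.\tag{2}$$

(In [4] this is written for the exploration process $\rho$, as $\rho_{T+t}=[k_{L'_t}\rho_T,\rho'_t]$. Here $k_x$ removes mass $x$ from the top of a measure on $\mathbb R_+$, and the bracket stacks the second measure on the first. Taking suprema of supports gives (2), with $\varphi(x)=\sup\operatorname{supp}k_x\rho_T$. This function is continuous because $\operatorname{supp}\rho_T=[0,H_T]$ when $\rho_T\neq0$.)

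The function $\varphi(L')$ is nonincreasing, and it is constant on each excursion interval of $H'$. Hence (2) gives
$$m(T,T+t)=\varphi(L'_t),\qquad H_{T+t}-m(T,T+t)=H'_t.\tag{3}$$

**(C) Regularity.** For fixed $t>0$, almost surely $X$ is continuous at $t$, $I_t<0$ and $I_t<X_t$. Indeed, $X$ has infinite variation, so $0$ is regular for both half-lines [2, Theorem VII.1 and Corollary VII.5], and $X_t-I_t$ has the law of $\sup_{[0,t]}X$.

We also need the known fact that, of two typical points of the tree, neither is an ancestor of the other. Here is a direct proof.

**Lemma 1.** *$N$-almost everywhere, $m(s,t)<\min(H_s,H_t)$ for Lebesgue-almost all $0<s<t<\sigma$.*

*Proof.* Work under $\mathbf P$. For fixed $r$, (A) and (3) show that almost surely, for all $u\ge r$,
$$H_u=m(r,u)\iff X_u=\inf\nolimits_{[r,u]}X.\tag{4}$$
Fix $0<s<t$. By (4) and (C), almost surely $m(s,t)<H_t$, and $m(r,s)<H_s$ for all rational $r\in(0,s)$.

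By (C), $\inf_{[s,t]}X<X_s=X_{s-}$. So some rational $r\in(0,s)$ satisfies $\inf_{[s,t]}X<\inf_{[r,s]}X$. Since $X$ has no negative jumps, there is a first time $u\in[s,t]$ at which $X_u=\inf_{[r,s]}X$. By (4),
$$m(s,t)\le H_u=m(r,u)\le m(r,s)<H_s .$$
By Fubini's theorem, the claimed inequality holds $\mathbf P$-a.s. for almost all $s<t$. It therefore holds within every excursion, and (A) gives the lemma. ∎

## 3. Proof of the theorem

### Step 1. A symmetry of Galton–Watson trees

Consider matrices indexed by $\mathbb Z/(n+1)\mathbb Z$. Call a finite measure on such matrices *dihedral* if it is invariant under every relabelling $i\mapsto k\pm i$, applied to rows and columns together.

Let $\theta$ be a finite rooted ordered tree, with leaves (childless vertices) $v_1,\dots,v_n$ from left to right. Attach a new vertex $v_0$ below the root. Let $D(\theta)$ be the matrix of graph distances between $v_0,\dots,v_n$.

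**Lemma 2.** *Let $(p_k)_{k\ge0}$ be a probability distribution. Give each tree $\theta$ with $n$ leaves the Galton–Watson weight $\prod_{v\in\theta}p_{k(v)}$, where $k(v)$ is the number of children of $v$. The image of this measure under $D$ is dihedral.*

*Proof.* Adding $v_0$ identifies these trees with the plane trees that have $n+1$ vertices of degree one, one of which is distinguished. The weight equals
$$p_0^{\,n}\prod_{v:\ \deg v\ge2}p_{\deg v-1},$$
which depends neither on the distinguished vertex nor on the orientation of the plane. So distinguishing $v_k$ instead of $v_0$, and taking the mirror image, are weight-preserving bijections. They relabel $D$ by $i\mapsto k+i$ and $i\mapsto-i$ respectively. ∎

### Step 2. Galton–Watson trees inside the height process

Fix $\lambda>0$ and mark the time axis by an independent Poisson process of rate $\lambda$. From now on the filtration includes the marks, and excursions carry their marks with them. Let $N_\lambda$ be the resulting excursion measure of $H$, and let $M$ be the number of marks in $(0,\sigma)$. Since $N_\lambda(M\ge1)=N(1-e^{-\lambda\sigma})\in(0,\infty)$, we can define the probability measure
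$$Q=N_\lambda(\,\cdot\mid M\ge1).$$

Fix $\varepsilon\in(0,1)$ and put $b=\varepsilon-\varepsilon^2$. An excursion $e$ makes finitely many downcrossings $[T_j,S_j]$ from $\varepsilon$ to $b$, where $S_0=0$ and
$$T_j=\inf\{t\ge S_{j-1}:e(t)=\varepsilon\},\qquad S_j=\inf\{t\ge T_j:e(t)=b\}.$$
On each downcrossing, consider the excursions of $e$ above its running minimum. These are the excursions away from $0$ of
$$t\mapsto e(t)-\min\nolimits_{[T_j,t]}e,\qquad T_j\le t\le S_j .$$
Those that contain a mark are the **children** of $e$. We list them in chronological order and shift each to start at time $0$. They have two properties:

- **(a)** Each child starts at a time when $b\le e\le\varepsilon$.
- **(b)** If $s\le t$ are marks and $e>\varepsilon$ on $[s,t]$, then $s$ and $t$ lie in the same child.

Both hold because the running minimum stays in $[b,\varepsilon]$ during a downcrossing, and $e<\varepsilon$ outside the downcrossings.

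Take $e$ as the root, then its children, their children, and so on. This defines a rooted ordered tree $\theta_\varepsilon$. It is finite: each generation has at most $M$ vertices, and by (a) its height is at most $(\max e)/b$.

**Lemma 3.** *Under $Q$, given their number $K$, the children are independent with law $Q$. Consequently $\theta_\varepsilon$ is a Galton–Watson tree.*

*Proof.* We may assume $N(\max H\ge\varepsilon)>0$, since otherwise $K=0$. This mass is finite because $H$ is continuous under $\mathbf P$.

Work under $\mathbf P$, and define the finite stopping times $T_j,S_j$ as above from the whole path $H$. Let $e$ be the first excursion of $H$ that reaches $\varepsilon$. Its law is $N_\lambda(\,\cdot\mid\max H\ge\varepsilon)$. Let $C_j$ be the list of children of $e$ lying in $[T_j,S_j]$, and let $K_j$ be its length. This list is empty unless $T_j$ falls within $e$, which is an event in $\mathcal F_{T_j}$.

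Apply (B) at $T=T_j$, and put $\ell=\inf\{x:\varphi(x)=b\}$. This variable is $\mathcal F_T$-measurable. By (3), $S_j-T$ is the first time at which $L'$ reaches $\ell$. We now locate all the lists.

- The lists $C_i$ with $i<j$ are $\mathcal F_T$-measurable.
- If $T$ falls within $e$, then by (3) the list $C_j$ consists of the excursions of $H'$ that contain a mark and have local time less than $\ell$.
- By (2), the marked path $H_{S_j+\cdot}$ is determined by $\varphi$ and the point process of excursions of $H'$ with local time at least $\ell$. As $H>0$ on $[T_j,S_j]$, the lists $C_i$ with $i>j$ are determined by $\mathcal F_T$ and this point process.

Given $\mathcal F_T$, the excursions of $H'$ form a Poisson point process with characteristic measure $N_\lambda$. Its restrictions to $[0,\ell)$ and $[\ell,\infty)$ are independent. Hence, given $K_j$ and all the lists $C_i$ with $i\ne j$, the list $C_j$ has law $Q^{\otimes K_j}$.

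This holds for every $j$. Integrating out one list at a time shows that, given $(K_j)_{j\ge1}$, all the children of $e$ are independent with law $Q$. The same is then true given $K=\sum_jK_j$.

For $k\ge1$, the event $\{K=k\}$ is contained in both $\{\max H\ge\varepsilon\}$ and $\{M\ge1\}$. So the law of $e$ given $K=k$ is $Q(\,\cdot\mid K=k)$. This proves the first assertion. Induction on the size of $\theta$ now gives
$$Q(\theta_\varepsilon=\theta)=\prod_{v\in\theta}p_{k(v)},\qquad\text{where } p_k=Q(K=k).\qquad∎$$

### Step 3. Letting $\varepsilon\to0$

On $\{M=n\}$, let $t_1<\dots<t_n$ be the marks. Put $t_0=0$ and
$$D_n=\big(d(t_i,t_j)\big)_{0\le i,j\le n}.\tag{5}$$

**Lemma 4.** *$Q$-almost surely on $\{M=n\}$, the tree $\theta_\varepsilon$ has exactly $n$ leaves for all small $\varepsilon$, and $\varepsilon D(\theta_\varepsilon)\to D_n$ as $\varepsilon\to0$.*

*Proof.* By (a), a vertex of generation $g$ is an excursion of $H$ above some level $h\in[gb,g\varepsilon]$. For $1\le i,j\le n$, consider the last vertex that contains both $t_i$ and $t_j$. Let $g_{ij}$ be its generation and $h$ its level. Then $m(t_i,t_j)\ge h$. Also $m(t_i,t_j)\le h+\varepsilon$, since otherwise, by (b), one of its children would contain both marks. Thus
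$$(\varepsilon-\varepsilon^2)\,g_{ij}\ \le\ m(t_i,t_j)\ \le\ \varepsilon\,(g_{ij}+1),\tag{6}$$
and so $\varepsilon g_{ij}\to m(t_i,t_j)$.

By Lemma 1, for small $\varepsilon$ we therefore have $g_{ij}<g_{ii}$ whenever $j\ne i$. So the last vertex $v_i$ containing $t_i$ contains no other mark. Since every vertex contains a mark, $v_i$ is a leaf, and $v_1,\dots,v_n$ are all the leaves, from left to right.

The graph distance from $v_i$ to $v_j$ is $g_{ii}+g_{jj}-2g_{ij}$, and the distance from $v_0$ to $v_i$ is $g_{ii}+1$. Multiplied by $\varepsilon$, these converge to $d(t_i,t_j)$ and to $H_{t_i}=d(t_0,t_i)$ respectively. ∎

Let $f$ be a bounded continuous function on matrices, and let $R$ be a relabelling $i\mapsto k\pm i$. By Lemmas 2 and 3,
$$Q\big[f(\varepsilon D(\theta_\varepsilon))-f(\varepsilon RD(\theta_\varepsilon));\ \theta_\varepsilon\text{ has }n\text{ leaves}\big]=0 .$$
Lemma 4 and bounded convergence now give
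$$N_\lambda\big[f(D_n)-f(RD_n);\ M=n\big]=0\qquad\text{for all }\lambda>0,\ n\ge1.\tag{7}$$

### Step 4. Fixing the duration and letting $n\to\infty$

Under $N^{(a)}$, define $D_n$ by (5), where $t_0=0$ and $t_1<\dots<t_n$ are now the order statistics of $n$ independent uniform points of $[0,a]$, independent of $H$. Identity (7) reads
$$\int\kappa(da)\,e^{-\lambda a}\,\frac{(\lambda a)^n}{n!}\;N^{(a)}\big[f(D_n)-f(RD_n)\big]=0\qquad\text{for all }\lambda>0 .$$
The integral converges absolutely because $N_\lambda(M=n)<\infty$. By uniqueness of Laplace transforms, $N^{(a)}[f(D_n)]=N^{(a)}[f(RD_n)]$ for $\kappa$-almost every $a$.

There are countably many pairs $(n,R)$, and for each $n$ countably many functions $f$ suffice to determine a law. Hence, for $a$ outside a single $\kappa$-null set, the law of $D_n$ under $N^{(a)}$ is dihedral for every $n$. Enlarging the null set, we may also assume that $N^{(a)}$-a.s. $H$ is continuous and vanishes outside $(0,a)$.

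Fix such an $a$ and any $s\in[0,a)$. For $x\in\mathbb R/a\mathbb Z$, put
$$i_n(x)=\lfloor(n+1)x/a\rfloor\in\mathbb Z/(n+1)\mathbb Z .$$
The relabelling $i\mapsto i_n(s)\pm i$ shows that
$$\Big(d\big(t_{i_n(s)\pm i_n(x)},\,t_{i_n(s)\pm i_n(y)}\big)\Big)_{x,y}\ \overset{\rm law}{=}\ \Big(d\big(t_{i_n(x)},\,t_{i_n(y)}\big)\Big)_{x,y}.$$
By the Glivenko–Cantelli theorem, $\max_{0\le i\le n}|t_i-ia/(n+1)|\to0$ in probability. So $t_{i_n(x)}\to x$ and $t_{i_n(s)\pm i_n(x)}\to s\pm x$ on the circle. Since $d$ is continuous, letting $n\to\infty$ shows that the two sides of (1) have the same finite-dimensional distributions. Both sides are continuous processes, so (1) follows.

In the stable case, scaling carries (1) from one value of $a$ to all values. This completes the proof of the theorem. ∎

## References

1. D. Aldous, The continuum random tree II: an overview. In *Stochastic Analysis (Durham, 1990)*, Cambridge University Press, 1991, 23–70.
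2. J. Bertoin, *Lévy Processes*. Cambridge University Press, 1996.
3. N. Curien and I. Kortchemski, Random stable looptrees. *Electron. J. Probab.* 19 (2014), no. 108.
4. T. Duquesne and J.-F. Le Gall, *Random Trees, Lévy Processes and Spatial Branching Processes*. Astérisque 281, 2002.
5. T. Duquesne and J.-F. Le Gall, Probabilistic and fractal aspects of Lévy trees. *Probab. Theory Related Fields* 131 (2005), 553–603.
6. T. Duquesne and J.-F. Le Gall, On the re-rooting invariance property of Lévy trees. *Electron. Commun. Probab.* 14 (2009), 317–326. arXiv:0902.3735.
7. B. Haas, J. Pitman and M. Winkel, Spinal partitions and invariance under re-rooting of continuum random trees. *Ann. Probab.* 37 (2009), 1381–1411.
8. D. G. Hobson, Marked excursions and random trees. In *Séminaire de Probabilités XXXIV*, Lecture Notes in Math. 1729, Springer, 2000, 289–301.
9. I. Kortchemski, Random stable laminations of the disk. *Ann. Probab.* 42 (2014), 725–759.
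10. J.-F. Le Gall and Y. Le Jan, Branching processes in Lévy processes: the exploration process. *Ann. Probab.* 26 (1998), 213–252.
11. J.-F. Le Gall and M. Weill, Conditioned Brownian trees. *Ann. Inst. H. Poincaré Probab. Statist.* 42 (2006), 455–489.
12. J.-F. Marckert and A. Mokkadem, Limit of normalized quadrangulations: the Brownian map. *Ann. Probab.* 34 (2006), 2144–2202.
13. J. Neveu and J. Pitman, The branching process in a Brownian excursion. In *Séminaire de Probabilités XXIII*, Lecture Notes in Math. 1372, Springer, 1989, 248–257.
14. M. Weill, Regenerative real trees. *Ann. Probab.* 35 (2007), 2091–2121.
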